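\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bT}{\boldsymbol{t}}
\newcommand{\bbT}{\boldsymbol{T}}
\newcommand{\STab}{\mathrm{STab}}
\newcommand{\SSTab}{\mathrm{SSTab}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Fused Hecke algebras: short proofs of the Schur--Weyl duality and of the branching rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
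Cramp\'e and Poulain d'Andecy showed that the fused Hecke algebra surjects onto the centraliser of $U_q(gl_N)$ in a tensor product of symmetric powers, and they determined its irreducible representations and branching rules. We give short proofs of both theorems. The first is reduced to the existence of a cyclic vector, which is read off from the coproduct. Neither the classical nor the quantum Schur--Weyl duality is assumed. The second is reduced to a linear system whose equations say that two coordinates are equal. The kernel of the action and the Pieri rule follow.
\end{abstract}

\section{Introduction}

Let $V$ be the vector representation of $U_q(gl_N)$. According to the quantum Schur--Weyl duality of Jimbo \cite{Ji}, every endomorphism of the module $V^{\otimes m}$ comes from the Hecke algebra $H_m(q)$. Cramp\'e and Poulain d'Andecy \cite{CP} extended this picture to the tensor products of symmetric powers
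\begin{equation}\label{intro-rep}
L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}\ ,
\end{equation}
with $H_m(q)$ replaced by an algebra of braids $H_{\bk,n}(q)$, the fused Hecke algebra.

Their work rests on two main theorems. The first \cite[Theorem 5.1]{CP} says that the image of $H_{\bk,n}(q)$ in the endomorphisms of (\ref{intro-rep}) is the whole centraliser. The second, their ``Main result'' \cite[Theorem 6.5]{CP}, gives the irreducible representations of $H_{\bk,n}(q)$, an explicit basis of each, and the branching rules. We prove both, as Theorems \ref{thm-SW} and \ref{thm-rep}, for all $\bk$, $n$, $N$ and all values of $q$ allowed in \cite{CP}.

\vskip .2cm
In \cite{CP}, the first theorem is obtained by cutting Jimbo's duality with an idempotent. That step is immediate and we keep it, so the difficulty lies in Jimbo's duality itself. The recent proof of Doty, Giaquinto and Martin \cite{DGM} uses complete reducibility for $U_q(gl_N)$, Weyl's character formula and the classical Schur--Weyl duality. The proof of Itoh \cite{It} is elementary, and goes through a calculus of $q$-derivations, their commutation relations and quantum root vectors. Other approaches use quantum Howe duality \cite{Zh}, or cover roots of unity as well \cite{DPS}.

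The second theorem is proved in \cite{CP} by induction on $n$, using representations of skew shapes, a connectivity lemma for their tableaux and the symmetry of the Kostka numbers. Guilhot and Poulain d'Andecy \cite{GuP} recovered the classification with Kazhdan--Lusztig cells and the RSK correspondence. The dimension formula is the Hecke algebra version of Young's rule, which also follows from the semistandard basis theorem of Dipper and James, see \cite{Ma}.

\vskip .2cm
We need none of these tools. They are replaced by two observations.

$\bullet$ For $n\leq N$, the module (\ref{intro-rep}) is generated by $e_1^{\otimes k_1}\otimes\dots\otimes e_n^{\otimes k_n}$. To see this, one only has to move a Chevalley generator from one tensor factor to the other, three times. The duality, for all $n$ and $N$, follows in a few lines.

$\bullet$ In the seminormal basis, the equation $\si_jv=qv$ only says that some coordinates of $v$ are equal and that some others vanish. Looking at one extremal non-zero coordinate solves these equations for all the relevant $j$ at once.

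\vskip .2cm
We take for granted the standard facts on $H_m(q)$ stated in Section \ref{subsec-Hecke}, the construction of the two commuting actions on $V^{\otimes m}$, and the Artin--Wedderburn theory stated in the Appendix. No result of \cite{CP} is used. The conjectures of \cite{CP} on a generator of the kernel are not considered here.

\paragraph{Origin of the ideas.} That an endomorphism commuting with $H_m(q)$ is determined by its values on increasing words is also the principle behind \cite{It}. The cyclicity of $e_1\otimes\dots\otimes e_n$ was used for the duality in the range $n\leq N$ by Benkart and Witherspoon \cite{BW}. Moving generators across a tensor product is the usual way of showing that a lowest weight vector tensored with a highest weight vector is cyclic \cite[Chap.~23]{Lu}. The statement of Proposition \ref{prop-cyc} is a reformulation of the known surjection of $U_q(gl_N)$ onto the $q$-Schur algebra; we do not know of an earlier occurrence of its direct proof. The vectors $w_{\bbT}$ and the strip removed in Lemma \ref{lem-Kos} are those of \cite{CP}, and the standardisation of tableaux is classical.

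\setcounter{tocdepth}{1}
\tableofcontents

\section{The fused Hecke algebra}

Either we work over $\CC$, with $q\neq0$ and $q^2$ equal to $1$ or not a root of unity, or we work over $\CC(q)$. In all cases, the value of the Laurent polynomial $[r]:=(q^r-q^{-r})/(q-q^{-1})$ is non-zero for every integer $r\neq0$.

\subsection{The Hecke algebra}\label{subsec-Hecke}

The algebra $H_m(q)$ is the quotient of the algebra of the braid group, with generators $\si_1,\dots,\si_{m-1}$, by the relations $\si_j^2=(q-q^{-1})\si_j+1$. Its standard basis is $\{\si_w\}_{w\in\mS_m}$. The facts below can be found in \cite{GP,Ma}.

\paragraph{The $q$-symmetrisers.} A composition $\mu=(\mu_1,\dots,\mu_n)$ of $m$, in which zero parts are allowed, cuts $\{1,\dots,m\}$ into consecutive \emph{blocks} of sizes $\mu_1,\dots,\mu_n$. Let $J_\mu$ be the set of $j$ such that $j$ and $j+1$ are in the same block, and let $\mS_\mu$ be the subgroup preserving each block. The element
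\[P_\mu:=\frac{\sum_{w\in\mS_\mu}q^{\ell(w)}\si_w}{\sum_{w\in\mS_\mu}q^{2\ell(w)}}\]
is the product of the $q$-symmetrisers of the blocks. It is an idempotent, and $\si_jP_\mu=P_\mu\si_j=qP_\mu$ for $j\in J_\mu$. Hence, in any representation $M$,
\begin{equation}\label{inv}
P_\mu M=\{v\in M\ |\ \si_jv=qv\ \text{ for all } j\in J_\mu\}\ .
\end{equation}

\paragraph{Seminormal representations.} Let $\STab(\lambda)$ be the set of standard tableaux of shape $\lambda\vdash m$. For $\bT\in\STab(\lambda)$, let $\cc_j(\bT)$ be the column index minus the row index of the entry $j$, and set $d_j(\bT):=\cc_{j+1}(\bT)-\cc_j(\bT)$. Let $s_j\bT$ be $\bT$ with $j$ and $j+1$ exchanged.

The entry $j+1$ is either strictly to the right of $j$ and weakly above it, and then $d_j(\bT)>0$, or weakly to the left and strictly below, and then $d_j(\bT)<0$. The tableau $s_j\bT$ is standard unless $j$ and $j+1$ are neighbours in a row ($d_j(\bT)=1$) or in a column ($d_j(\bT)=-1$).

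Let $V_\lambda$ have basis $\{v_{\bT}\}_{\bT\in\STab(\lambda)}$, and put $v_{\bT}:=0$ for non-standard $\bT$. Hoefsmit's theorem \cite{Ho,Ra} states that
\begin{equation}\label{semi}
\si_jv_{\bT}=\frac{q^{d}}{[d]}\,v_{\bT}+\frac{[d+1]}{[d]}\,v_{s_j\bT}\ ,\qquad d=d_j(\bT)\ ,
\end{equation}
defines representations of $H_m(q)$, which together give an isomorphism
\begin{equation}\label{AW}
H_m(q)\cong\bigoplus_{\lambda\vdash m}\End(V_\lambda)\ .
\end{equation}

\subsection{Fused braids}

Fix a sequence $\bk=(k_1,k_2,\dots)$ of non-negative integers. Set $\bk_{|n}:=(k_1,\dots,k_n)$, $m:=k_1+\dots+k_n$ and $P:=P_{\bk_{|n}}$.

A fused braid is a braid on $m$ strands whose endpoints, at the top and at the bottom, are attached block by block to $n$ ellipses. The space $H_{\bk,n}(q)$ is spanned by fused braids, modulo the Hecke relation and the rule that a crossing $\si_j^{\pm1}$ absorbed by an ellipse gives a factor $q^{\pm1}$. In other words,
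\[H_{\bk,n}(q)=H_m(q)/R\ ,\qquad R:=\sum_{j\in J_{\bk_{|n}}}\bigl((\si_j-q)H_m(q)+H_m(q)(\si_j-q)\bigr)\ .\]
To multiply, one concatenates and replaces the middle ellipses by $q$-symmetrisers. So the product of the classes of $x$ and $y$ is the class of $xPy$.

The map $x\mapsto PxP$ vanishes on $R$, and $PxP\equiv x$ modulo $R$. Its kernel is therefore $R$, and it induces an isomorphism of algebras, which we use as an identification:
\[H_{\bk,n}(q)=PH_m(q)P\ .\]
The inclusion of $H_{\bk,n-1}(q)$ in $H_{\bk,n}(q)$ adds $k_n$ vertical strands, that is, it sends $y$ to $yP$. Thus, on a space $PM$, the algebra $H_{\bk,n-1}(q)$ acts simply as a subset of $H_{m-k_n}(q)\subset H_m(q)$.

\section{Schur--Weyl duality for symmetric powers}

\subsection{The tensor space}

Let $V$ have basis $e_1,\dots,e_N$. We see the basis vectors of $V^{\otimes m}$ as words in the letters $1,\dots,N$. The \emph{weight} of a word is the composition $\nu=(\nu_1,\dots,\nu_N)$ counting its letters, and $1_\nu$ is the projector on the corresponding weight space. For a composition $\mu$ with $n\leq N$ parts, the increasing word of weight $\mu$ is
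\[x_\mu:=e_1^{\otimes\mu_1}\otimes\dots\otimes e_n^{\otimes\mu_n}\ .\]

\paragraph{The two actions.} For $1\leq i<N$, we have $E_ie_{i+1}=e_i$ and $F_ie_i=e_{i+1}$, the other basis vectors being sent to $0$. The element $K_i$ multiplies $e_i$ by $q$, multiplies $e_{i+1}$ by $q^{-1}$ and fixes the others. The coproduct is
\begin{equation}\label{cop}
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i\ ,\qquad \Delta(F_i)=F_i\otimes1+K_i\otimes F_i\ .
\end{equation}
The Cartan generators act on the weight $\nu$ by the scalars $q^{\nu_a}$ (by $\nu_a$ if $q=1$), so they separate the weights. The image of $U_q(gl_N)$ in $\End(V^{\otimes m})$ is therefore the algebra $\cU$ generated by the $E_i$, the $F_i$ and the $1_\nu$.\footnote{For $q=-1$ we take this as the definition of the action. Multiplying each word by $(-1)^{\text{number of inversions}}$ conjugates it to the algebra $\cU$ for $q=1$. Jimbo's symmetric coproduct rescales $E_i$ and $F_i$ on each weight space, so it gives the same algebra $\cU$.}

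The generator $\si_j$ acts on the factors $j,j+1$ by
\begin{equation}\label{R}
e_a\otimes e_a\mapsto q\,e_a\otimes e_a\,,\qquad e_b\otimes e_a\mapsto e_a\otimes e_b\,,\qquad e_a\otimes e_b\mapsto e_b\otimes e_a+(q-q^{-1})\,e_a\otimes e_b\,,
\end{equation}
for $a<b$. This is an action of $H_m(q)$ and it commutes with $\cU$ \cite{Ji}, as one checks directly on three and on two factors.

\paragraph{Symmetric powers.} Write $\alpha_i$ for the vector with $1$ in position $i$, $-1$ in position $i+1$ and $0$ elsewhere.

\begin{lem}\label{lem-sym}
The vectors $u_\nu:=P_{(k)}x_\nu$, for $\nu$ a weight of $V^{\otimes k}$, span $P_{(k)}V^{\otimes k}$, and
\[E_iu_\nu=[\nu_{i+1}]\,u_{\nu+\alpha_i}\ ,\qquad F_iu_\nu=[\nu_i]\,u_{\nu-\alpha_i}\ .\]
\end{lem}
\begin{proof}
By (\ref{R}) and $P_{(k)}\si_j=qP_{(k)}$, we can replace two adjacent letters $ba$ by $ab$ ($a<b$) under $P_{(k)}$, at the cost of a factor $q^{-1}$. So the $u_\nu$ span.

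In $F_ix_\nu$, the word in which the $r$-th letter $i$ was changed has coefficient $q^{r-1}$, and it is sorted by $\nu_i-r$ exchanges. In $E_ix_\nu$, the word in which the $r$-th letter $i+1$ was changed has coefficient $q^{\nu_{i+1}-r}$, and it is sorted by $r-1$ exchanges. Summing over $r$ gives $[\nu_i]$ and $[\nu_{i+1}]$.
\end{proof}

Thus, on the $u_\nu$, the generator $E_i$ turns one letter $i+1$ into $i$ and $F_i$ turns one letter $i$ into $i+1$, with a non-zero coefficient whenever that letter is present. In particular $P_{(k)}V^{\otimes k}$ is irreducible, with highest weight vector $e_1^{\otimes k}$. It is the symmetric power $L^N_{(k)}$. For any composition $\mu$ of $m$, we get
\begin{equation}\label{PV}
P_\mu V^{\otimes m}=L^N_{(\mu_1)}\otimes\dots\otimes L^N_{(\mu_n)}\ .
\end{equation}

\subsection{A cyclic vector}

\begin{prop}\label{prop-cyc}
If $n\leq N$, the module $L^N_{(\mu_1)}\otimes\dots\otimes L^N_{(\mu_n)}$ is generated by $x_\mu$.
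\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write the module as $X\otimes Y$ with $Y=L^N_{(\mu_n)}$, and write $x_\mu=x\otimes y$ with $y=e_n^{\otimes\mu_n}$. Let $W$ be the submodule generated by $x\otimes y$.

Let $g$ be one of the $E_i,F_i$, and let $x'\in X$ and $y'\in Y$ be weight vectors. By (\ref{cop}), $g(x'\otimes y')$ is a combination of $gx'\otimes y'$ and $x'\otimes gy'$ with two non-zero coefficients. Therefore
\begin{equation}\label{move}
\text{if $x'\otimes y'\in W$, then}\qquad gx'\otimes y'\in W\ \Longleftrightarrow\ x'\otimes gy'\in W\ .
\end{equation}
Let $X_0$ be the smallest subspace of $X$ containing $x$ and stable under $E_1,\dots,E_{n-2}$. It is spanned by weight vectors involving only letters smaller than $n$. We apply (\ref{move}) three times.

\vskip .1cm
$\bullet$ The generators $E_1,\dots,E_{n-2}$ kill $y$. Hence $X_0\otimes y\subset W$.

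\vskip .1cm
$\bullet$ The generators $E_{n-1},F_n,\dots,F_{N-1}$ kill $X_0$, so $X_0$ is stable under
\[G:=\{E_1,\dots,E_{n-1},F_n,\dots,F_{N-1}\}\ .\]
Hence $X_0\otimes y'\subset W$ implies $X_0\otimes gy'\subset W$ for $g\in G$. Now the elements of $G$ can carry a letter $n$ down or up to any other letter. So by Lemma \ref{lem-sym}, their products applied to $y$ span $Y$, and $X_0\otimes Y\subset W$.

\vskip .1cm
$\bullet$ The space $Y$ is stable under every generator $g$. Hence $x'\otimes Y\subset W$ implies $gx'\otimes Y\subset W$. We have $x\otimes Y\subset W$, and $x$ generates $X$ by induction. So $W=X\otimes Y$.
\end{proof}

\subsection{The centraliser}

By (\ref{PV}), the algebra $H_{\bk,n}(q)=PH_m(q)P$ acts on the space (\ref{intro-rep}). From now on, $n$ and $N$ are arbitrary.

\begin{thm}\label{thm-SW}
The image of $H_{\bk,n}(q)$ in $\End\bigl(L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}\bigr)$ is the centraliser of the action of $U_q(gl_N)$.
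\end{thm}
\begin{proof}
Set $M:=V^{\otimes m}$ and $H:=H_m(q)$. By (\ref{R}), an $H$-submodule containing a word contains all its rearrangements. So the weight space $1_\nu M$ equals $Hx_\nu$. Moreover, $P_\nu x_\nu=x_\nu$.

Let $f\in\End_H(M)$. For each weight $\nu$, we have $f(x_\nu)=P_\nu f(x_\nu)\in P_\nu M$. As $\nu$ has $N$ parts, Proposition \ref{prop-cyc} gives $z_\nu\in\cU$ such that $f(x_\nu)=z_\nu x_\nu$. The operators $f$ and $\sum_\nu z_\nu1_\nu$ commute with $H$ and agree on every $x_\nu$, so they are equal. This proves
\begin{equation}\label{Schur}
\cU=\End_H(M)\ .
\end{equation}
By (\ref{AW}) and the double centraliser property (see the Appendix), $\End_{\cU}(M)$ is the image of $H$.

Now let $\phi\in\End_{\cU}(PM)$. Then $\phi\circ P\in\End_{\cU}(M)$ is the action of some $h\in H$, and $PhP$ acts on $PM$ as $\phi$. Conversely, every element of $PHP$ commutes with $\cU$.
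\end{proof}

\section{Representation theory of $H_{\bk,n}(q)$}

This section is independent of the preceding one.

\subsection{Two lemmas}

\paragraph{Semistandard tableaux.} Let $\SSTab(\lambda,\mu)$ be the set of semistandard tableaux of shape $\lambda$ in which each letter $a$ occurs $\mu_a$ times. Its cardinality is the Kostka number $K_{\lambda,\mu}$. We denote by $\mu^{\ord}$ the decreasing rearrangement of $\mu$, and by $\geq$ the dominance order. A \emph{horizontal strip} is a skew shape with no two boxes in the same column.

\begin{lem}\label{lem-Kos}
Let $\lambda\vdash m$ and let $\mu=(\mu_1,\dots,\mu_n)$ be a composition of $m$. Then $K_{\lambda,\mu}\neq0$ if and only if $\lambda\geq\mu^{\ord}$.
\end{lem}
\begin{proof}
The condition $\lambda\geq\mu^{\ord}$ means that
\begin{equation}\label{dom}
\sum_{a\in A}\mu_a\leq\lambda_1+\dots+\lambda_{|A|}\qquad\text{for all $A\subset\{1,\dots,n\}$.}
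\end{equation}
It is necessary, since a column of a semistandard tableau holds at most $|A|$ letters from $A$.

For the converse, we use induction on $n$, starting from the empty tableau. As $\lambda_1\geq\mu_n$, there is $i$ with $\lambda_i\geq\mu_n\geq\lambda_{i+1}$. Set
\[\rho:=(\lambda_1,\dots,\lambda_{i-1},\ \lambda_i+\lambda_{i+1}-\mu_n,\ \lambda_{i+2},\lambda_{i+3},\dots)\ .\]
We have $\lambda_r\geq\rho_r\geq\lambda_{r+1}$ for all $r$, so $\lambda/\rho$ is a horizontal strip of size $\mu_n$. For $A\subset\{1,\dots,n-1\}$, the inequality (\ref{dom}) for $\rho$ is the inequality for $\lambda$ and $A$ if $|A|<i$, and the one for $\lambda$ and $A\cup\{n\}$ otherwise. So we can fill $\rho$ by induction, and $\lambda/\rho$ with the letter $n$.
\end{proof}

\paragraph{Eigenvectors of a generator.} We write $v\in V_\lambda$ as $v=\sum_{\bT}\gamma(\bT)v_{\bT}$, and we put $\gamma(\bT):=0$ for non-standard $\bT$.

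\begin{lem}\label{lem-eq}
We have $\si_jv=qv$ if and only if $\gamma(s_j\bT)=\gamma(\bT)$ for every standard $\bT$ with $d_j(\bT)\neq1$.
\end{lem}
\begin{proof}
Let $d=d_j(\bT)$. We have $d_j(s_j\bT)=-d$ and $q^d-q[d]=-[d-1]$. So by (\ref{semi}), the coefficient of $v_{\bT}$ in $(\si_j-q)v$ is $\frac{[d-1]}{[d]}\bigl(\gamma(s_j\bT)-\gamma(\bT)\bigr)$.
\end{proof}

\subsection{Main result}

For $\bT\in\STab(\lambda)$, let $\overline{\bT}$ be obtained by replacing the entries from the $a$-th block of $\bk_{|n}$ by the letter $a$. Its rows and columns are weakly increasing, so it is semistandard exactly when no column repeats a letter. For $\bbT\in\SSTab(\lambda,\bk_{|n})$, set
\[w_{\bbT}:=\sum_{\bT\in\STab(\lambda),\ \overline{\bT}=\bbT}v_{\bT}\ .\]
Finally, set $W_{\bk,\lambda}:=PV_\lambda$ and $S_{\bk,n}:=\{\lambda\vdash m\ |\ \lambda\geq\bk_{|n}^{\ord}\}$.

\begin{thm}\label{thm-rep}$\ $
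\begin{enumerate}
\item For $\lambda\vdash m$, the vectors $w_{\bbT}$, with $\bbT\in\SSTab(\lambda,\bk_{|n})$, form a basis of $W_{\bk,\lambda}$.
\item The $W_{\bk,\lambda}$ with $\lambda\in S_{\bk,n}$ are the irreducible representations of $H_{\bk,n}(q)$, each occurring once up to isomorphism, and $\dim W_{\bk,\lambda}=K_{\lambda,\bk_{|n}}$.
\item For $n\geq1$ and $\lambda\in S_{\bk,n}$, let $\Res_{\bk}(\lambda)$ be the set of $\mu\in S_{\bk,n-1}$ such that $\mu\subset\lambda$ and $\lambda/\mu$ is a horizontal strip. Then
\[\Res_{H_{\bk,n-1}(q)}(W_{\bk,\lambda})\cong\bigoplus_{\mu\in\Res_{\bk}(\lambda)}W_{\bk,\mu}\ .\]
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{1.} Let $J=J_{\bk_{|n}}$. By (\ref{inv}) and Lemma \ref{lem-eq}, the space $W_{\bk,\lambda}$ is defined by the equations
\begin{equation}\label{system}
\gamma(s_j\bT)=\gamma(\bT)\qquad\text{for $j\in J$ and $\bT\in\STab(\lambda)$ with $d_j(\bT)\neq1$.}
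\end{equation}
Each $w_{\bbT}$ is a solution. Indeed, if $s_j\bT$ is standard, then $\overline{s_j\bT}=\overline{\bT}$ and the two sides agree. If it is not, then $j$ and $j+1$ share a column, so $\overline{\bT}$ is not semistandard and both sides are zero.

Given $\bbT\in\SSTab(\lambda,\bk_{|n})$, number the boxes containing $a$ from left to right by the $a$-th block, for each $a$. The result $\bbT^\circ$ is standard, and $v_{\bbT^\circ}$ occurs in $w_{\bbT}$ and in no other $w_{\bbT'}$. So the $w_{\bbT}$ are independent, and it remains to show that a solution with $\gamma(\bbT^\circ)=0$ for all $\bbT$ is zero.

Suppose that it is not. Among the $\bT$ with $\gamma(\bT)\neq0$, take one for which $(\cc_1(\bT),\dots,\cc_m(\bT))$ is lexicographically smallest. If $d_j(\bT)<0$ for some $j\in J$, then $\gamma(s_j\bT)\neq0$ by (\ref{system}), and $s_j\bT$ has a smaller sequence, which is impossible. So $d_j(\bT)>0$ for all $j\in J$, that is, the entries of each block run strictly from left to right in $\bT$. Then $\bbT:=\overline{\bT}$ is semistandard and $\bT=\bbT^\circ$, contradicting $\gamma(\bT)\neq0$.

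\vskip .2cm
\textbf{2.} Multiplying (\ref{AW}) by $P$ on both sides gives $H_{\bk,n}(q)\cong\bigoplus_{\lambda\vdash m}\End(W_{\bk,\lambda})$. By item 1, $\dim W_{\bk,\lambda}=K_{\lambda,\bk_{|n}}$. By Lemma \ref{lem-Kos}, this is non-zero exactly for $\lambda\in S_{\bk,n}$.

\vskip .2cm
\textbf{3.} For $\mu\in\Res_{\bk}(\lambda)$, define $\iota_\mu:V_\mu\to V_\lambda$ by sending $v_{\bT'}$ to the sum of the $v_{\bT}$ over all standard extensions $\bT$ of $\bT'$ to the shape $\lambda$. Formula (\ref{semi}) involves only the positions of $j$ and $j+1$, so $\iota_\mu$ commutes with $H_{m-k_n}(q)$, and hence with $H_{\bk,n-1}(q)$.

By construction, $\iota_\mu(w_{\bbT'})=w_{\bbT}$, where $\bbT$ is $\bbT'$ with the strip $\lambda/\mu$ filled by the letter $n$. Every $\bbT\in\SSTab(\lambda,\bk_{|n})$ arises in this way exactly once: erasing its letters $n$ leaves a semistandard tableau, whose shape is in $\Res_{\bk}(\lambda)$ by Lemma \ref{lem-Kos}. So the $\iota_\mu$ together map a basis of $\bigoplus_\mu W_{\bk,\mu}$ bijectively onto a basis of $W_{\bk,\lambda}$.
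\end{proof}

\section{Decomposition of the tensor products}

Combining the two theorems gives the kernel of the action \cite[Theorem 8.3, item 1]{CP} and the Pieri rule. Let $L^N_\lambda$ be the irreducible module of highest weight $\lambda$, and let $l(\lambda)$ be the number of rows of $\lambda$.

\begin{coro}
As a module over $U_q(gl_N)\otimes H_{\bk,n}(q)$,
\[L^N_{(k_1)}\otimes\dots\otimes L^N_{(k_n)}\cong\bigoplus_{\lambda\in S_{\bk,n},\ l(\lambda)\leq N}L^N_\lambda\otimes W_{\bk,\lambda}\ .\]
In particular, the kernel of the action of $H_{\bk,n}(q)$ is the sum of the components $\End(W_{\bk,\lambda})$ with $l(\lambda)>N$.
\end{coro}
\begin{proof}
With $M=V^{\otimes m}$ and $H=H_m(q)$, write $M\cong\bigoplus_\lambda M_\lambda\otimes V_\lambda$ as in the Appendix. By (\ref{Schur}), each $M_\lambda$ is zero or an irreducible $\cU$-module.

The map $HP_\nu\to1_\nu M$, $h\mapsto hx_\nu$, is onto. It is bijective, because $HP_\nu$ is spanned by one element $\si_wP_\nu$ per coset in $\mS_m/\mS_\nu$, and there are as many cosets as words of weight $\nu$. Hence
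\[\dim1_\nu M_\lambda=\dim\Hom_H(HP_\nu,V_\lambda)=\dim P_\nu V_\lambda=K_{\lambda,\nu}\ ,\]
by Theorem \ref{thm-rep}. If $l(\lambda)>N$, all these numbers vanish and $M_\lambda=0$. Otherwise, by Lemma \ref{lem-Kos}, $\lambda$ is a weight of $M_\lambda$ and no $\lambda+\alpha_i$ is, so $M_\lambda\cong L^N_\lambda$. Applying $P$ to $M$ concludes the proof.
\end{proof}

\appendix

\section{Semisimple algebras}

Let $A=\bigoplus_\lambda\End(V_\lambda)$ be a finite sum of matrix algebras. A finite-dimensional $A$-module decomposes as $M\cong\bigoplus_\lambda M_\lambda\otimes V_\lambda$ with $M_\lambda=\Hom_A(V_\lambda,M)$, and Schur's lemma gives $\End_A(M)=\bigoplus_\lambda\End(M_\lambda)$. The centraliser of this last algebra in $\End(M)$ is $\bigoplus_{M_\lambda\neq0}\End(V_\lambda)$, which is the image of $A$. This is the double centraliser property.

If $P\in A$ is an idempotent, then $PAP=\bigoplus_\lambda\End(PV_\lambda)$. So the irreducible representations of $PAP$ are the non-zero spaces $PV_\lambda$, and these are pairwise non-isomorphic.

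\end{document}
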